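\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist{nolistsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]\renewcommand*{\qedsymbol}{\(\blacksquare\)}}{\end{proof}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A Short Proof of the Cycle Partition Theorem\\ for Dense Regular Digraphs and Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lo, Patel and Y{\i}ld{\i}z proved that, for $\alpha>0$ and large $n$, the vertices of a $d$-regular digraph of order $n$ with $d\ge\alpha n$ can be partitioned into at most $n/(d+1)$ cycles, and into at most $n/(2d+1)$ cycles if the digraph is oriented. This settled a 1981 conjecture of Jackson for large $n$. We give a short proof of their theorem. The only results we quote are Hall's theorem and Erd\H{o}s's box theorem. In particular, the proof includes a one-page argument for the Hamiltonicity of dense robust outexpanders.
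\end{abstract}

\section{Introduction}

A \emph{Hamilton cycle} of a digraph is a directed cycle through all of its vertices. By a theorem of Ghouila-Houri~\cite{GH}, which extends that of Dirac~\cite{Dirac}, an $n$-vertex digraph has one if all in- and outdegrees are at least $n/2$. For large \emph{oriented graphs}, that is, digraphs without cycles of length two, Keevash, K\"uhn and Osthus~\cite{KKO} showed that the threshold is $\lceil(3n-4)/8\rceil$. Jackson predicted that much less is needed if the oriented graph is \emph{$d$-regular}, meaning that all in- and outdegrees equal~$d$.

\begin{conjecture}[Jackson~\cite{Jackson}]\label{conj:Jackson}
If $d>2$, then all $d$-regular oriented graphs with at most $4d+1$ vertices are Hamiltonian.
\end{conjecture}

Lo, Patel and Y{\i}ld{\i}z first proved an approximate version~\cite{LPY1}. They then obtained the conjecture for large $d$ as a special case of the following theorem.

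\begin{theorem}[Lo, Patel and Y{\i}ld{\i}z~\cite{LPY}]\label{thm:main}
For every $\alpha>0$ there is an $n_0$ with the following property. If $G$ is a $d$-regular digraph on $n\ge n_0$ vertices and $d\ge\alpha n$, then $V(G)$ can be covered by at most $n/(d+1)$ vertex-disjoint cycles, and by at most $n/(2d+1)$ such cycles if $G$ is an oriented graph. In both cases the cycles can be chosen to have length at least $d/2$.
\end{theorem}

Disjoint unions of complete digraphs and of regular tournaments attain the two bounds. The theorem contains the corresponding result of Gruslys and Letzter~\cite{GL} for undirected graphs, and hence the dense case of the path cover conjecture of Magnant and Martin~\cite{MM}.

The purpose of this paper is to give a short and elementary proof of Theorem~\ref{thm:main}.

\subsection{Related work}

\subsubsection{Cycle partitions}

The proof in~\cite{LPY} partitions the bipartite double of $G$ into expanders, balances the parts with a small path system, and completes that system to cycles. We keep this plan, together with the notions of balanced and non-trivial path systems. The plan goes back to K\"uhn, Lo, Osthus and Staden~\cite{KLOS} and to~\cite{GL,LPY1}. We find the partition by splitting along sparse cuts, as in~\cite{KLOS,GL}, and an extremal choice makes this quick.

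Most of the work in~\cite{LPY} goes into the path system. It is obtained from a flow argument, prepared by Vizing's theorem and a matching lemma from~\cite{LPY1}. When the resulting system is trivial, the partition is modified and a second long argument, developing a double count from~\cite{GL}, produces another one. Our main contribution is to replace all of this by one application of Hall's theorem (Lemma~\ref{lem:paths}) and a degree count of a few lines (Proposition~\ref{prop:separator}). A direct count (Proposition~\ref{prop:count}) also replaces the use in~\cite{LPY} of the $3n/8$ threshold for expansion in oriented graphs.

\subsubsection{Hamilton cycles in expanders}

The arguments of~\cite{KLOS,GL,LPY} all use the theorem of K\"uhn, Osthus and Treglown~\cite{KOT} that robust outexpanders of linear minimum semi-degree are Hamiltonian. Its original proof uses the regularity lemma. Lo and Patel~\cite{LP} gave a proof by absorption, and DeBiasio~\cite{DeB} recently gave one using containers and sorting networks. We prove what we need (Theorem~\ref{thm:Ham}) by two switchings of a permutation. The first is a form of the rotation argument of~\cite{LP}. The second moves segments along an alternating cycle, as the ladders of~\cite{LP} do, and uses copies of $K_{2,2}$ as switches, as H\"aggkvist and Thomason~\cite{HT} do. Here nothing has to be set aside in advance, because the box theorem finds the switches in any $1$-factor with long cycles.

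\section{Notation and preliminaries}

Digraphs have no multiple edges, and no loops unless we say so. The edge $uv$ goes from its \emph{tail} $u$ to its \emph{head} $v$. For vertex sets $X$ and $Y$, which may intersect, $e_G(X,Y)$ is the number of edges of $G$ with tail in $X$ and head in $Y$. Paths and cycles are directed, and a single vertex counts as a path. A \emph{path system} is a set of vertex-disjoint paths, and it is \emph{spanning} if it covers $V(G)$. We also view a path system $\cQ$ as a set of $e(\cQ)$ edges. A \emph{$1$-factor} is a set of vertex-disjoint cycles covering $V(G)$. Throughout, $q=2$ if $G$ is an oriented graph and $q=1$ otherwise, so the bound to be proved is $n/(qd+1)$.

As in~\cite{LPY}, we use partitions $\cP=\{V_{ij}:i,j\in[k]\}$ of $V(G)$, where $[k]=\{1,\dots,k\}$ and parts may be empty. We put $V_{i*}=\bigcup_jV_{ij}$ and $V_{*j}=\bigcup_iV_{ij}$. An ordered pair $uv$ of vertices, whether or not it is an edge, is \emph{internal} if $u\in V_{i*}$ and $v\in V_{*i}$ for some $i$. Otherwise it is \emph{crossing}.

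We write $x\ll y$ to mean that $x$ is positive and sufficiently small in terms of $y$. The constants in a hierarchy are chosen from right to left.

\subsection{Sketch of proof of Theorem~\ref{thm:main}}

In Section~\ref{sec:expanders} we find a partition with few crossing edges in which $G$ expands from each $V_{i*}$ to $V_{*i}$. Suppose that a spanning path system with few edges is \emph{balanced}: for each $i$, as many of its paths end in $V_{i*}$ as start in $V_{*i}$. In Section~\ref{sec:cycles} we extend it to a $1$-factor with at most $k$ cycles. If some path starts in $V_{*j}$ and ends in $V_{i*}$ with $i\ne j$, then one cycle is considerably longer than $qd$, and the bound $n/(qd+1)$ follows.

The key lemma says that, outside a very small set $W$, \emph{any} one vertex or edge can be prescribed as a path of a balanced system. So either we are done, or $G-W$ falls into $k$ large pieces with no edges between them. In the latter case regularity gives $k\le n/(qd+1)$, and we are done again. This deduction is in Section~\ref{sec:balanced}. The key lemma is proved in Section~\ref{sec:pfpaths}, and the Hamiltonicity of expanders in Section~\ref{sec:pfHam}.

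\section{Robust expanders}\label{sec:expanders}

Let $A,B\subseteq V(G)$ with $|A|=|B|=m$. We call the pair $(A,B)$ \emph{$\beta$-robust} if
\[
e_G(X,Y)\ge\beta|X||Y|\qquad\text{for all $X\subseteq A$ and $Y\subseteq B$ with $|X|+|Y|=m$.}
\]
A digraph $R$ is \emph{$\beta$-robust} if the pair $(V(R),V(R))$ is $\beta$-robust in $R$. This one condition takes the place of robust outexpansion and linear minimum semi-degree (compare~\cite[Lemma~3.1]{DeB}). Thus the next statement is a form of the theorem of~\cite{KOT}. We prove it in Section~\ref{sec:pfHam}.

\begin{theorem}\label{thm:Ham}
Let $1/m\ll\beta\le1$. Every $\beta$-robust digraph on $m$ vertices, with loops allowed, has a Hamilton cycle.
\end{theorem}

\begin{definition}
Let $G$ be a $d$-regular digraph on $n$ vertices. We call $\cP=\{V_{ij}:i,j\in[k]\}$ a \emph{$(\gamma,\beta)$-partition} of $G$ if
\begin{enumerate}[label={\rm(P\arabic*)}]
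\item\label{P1} $|V_{i*}|,|V_{*i}|\ge2d/3$ for all $i$;
\item\label{P2} at most $\gamma n^2$ edges are crossing;
\item\label{P3} each vertex is the tail of at least $d/k$ internal edges and the head of at least $d/k$ internal edges;
\item\label{P4} for all $i$, if $A\subseteq V_{i*}$ and $B\subseteq V_{*i}$ satisfy $|A|=|B|$ and $|V_{i*}\setminus A|,|V_{*i}\setminus B|\le\beta n$, then $(A,B)$ is $\beta$-robust.
\end{enumerate}
\end{definition}

When $d\ge\alpha n$, property~\ref{P1} gives $k\le2/\alpha$. We use this without further comment.

\begin{lemma}\label{lem:partition}
Let $0<\alpha\le1$, $K=\lfloor2/\alpha\rfloor$ and $1/n\ll\gamma_1\ll\dots\ll\gamma_{K+1}\ll\alpha$. Every $d$-regular digraph $G$ on $n$ vertices with $d\ge\alpha n$ has a $(\gamma_k,\gamma_{k+1}/4)$-partition for some $k\in[K]$.
\end{lemma}

\begin{proof}
Let $H$ be the $d$-regular bipartite graph with vertices $v^+,v^-$ for $v\in V(G)$ and edges $u^+v^-$ for $uv\in E(G)$. A partition of $V(H)$ into $k$ parts corresponds to a partition $\{V_{ij}:i,j\in[k]\}$ of $V(G)$, the $i$th part being $V_{i*}^+\cup V_{*i}^-$. The edges between different parts correspond to the crossing edges.

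Put $\tau=\alpha^2/4$. Call a partition of $V(H)$ into $k\le K+1$ parts \emph{admissible} if every part has at least $\tau n$ vertices and at most $\gamma_kn^2$ edges join different parts. The partition with one part is admissible. In an admissible partition, the larger side of any part has at least $\tau n/2$ vertices, so one of them has at most $2\gamma_kn/\tau\le d/3$ neighbours outside the part. Hence the smaller side has at least $2d/3$ vertices. So \ref{P1} holds and $k\le K$.

Choose an admissible partition with $k$ as large as possible and, subject to this, with as few edges between parts as possible. Put $\gamma=\gamma_k$ and $\beta=\gamma_{k+1}/4$, so \ref{P2} holds. By~\ref{P1}, moving one vertex leaves all parts of size at least $\tau n$. Hence no vertex has more neighbours in another part than in its own, which gives~\ref{P3}.

Let $A,B$ be as in~\ref{P4}, and let $X\subseteq A$ and $Y\subseteq B$ with $|X|+|Y|=|B|$. Put $X'=V_{i*}\setminus X$ and $Y'=V_{*i}\setminus Y$, so that $|Y'|\le|X|+\beta n$. Note that $d/k\ge2\tau n$. If $|X|\le\tau n$, then by~\ref{P3} each vertex of $X$ has at least $2\tau n-|Y'|\ge\beta n$ outneighbours in $Y$, so $e_G(X,Y)\ge\beta|X||Y|$. The case $|Y|\le\tau n$ is symmetric.

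Suppose that $|X|,|Y|>\tau n$. By the maximality of $k$, splitting the $i$th part into $X^+\cup(Y')^-$ and $(X')^+\cup Y^-$ does not give an admissible partition. Therefore
\[
e_G(X,Y)+e_G(X',Y')\ge(4\beta-\gamma)n^2.
\]
By regularity and~\ref{P2},
\[
e_G(X,Y)+e_G(X,Y')\ge d|X|-\gamma n^2\quad\text{and}\quad e_G(X',Y')+e_G(X,Y')\le d|Y'|\le d|X|+\beta n^2.
\]
Adding the first two inequalities and subtracting the third gives $2e_G(X,Y)\ge(3\beta-2\gamma)n^2$. Thus $e_G(X,Y)\ge\beta n^2\ge\beta|X||Y|$.
\end{proof}

\section{Finding long cycles}\label{sec:cycles}

Given $\cP$ and a spanning path system $\cQ$, let $A_i$ be the set of vertices of $V_{i*}$ at which a path of $\cQ$ ends. Let $B_i$ be the set of vertices of $V_{*i}$ at which a path of $\cQ$ starts. We call $\cQ$ \emph{balanced} if $|A_i|=|B_i|$ for all $i$. We call it \emph{non-trivial} if one of its paths starts in $V_{*j}$ and ends in $V_{i*}$ for some $i\ne j$.

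The next lemma uses the familiar device of merging cycles by replacing a matching; see, for example,~\cite{CKKO,LPY}.

\begin{lemma}\label{lem:cycles}
Let $1/n\ll\gamma\ll\beta\ll\alpha$. Let $G$ be a $d$-regular digraph on $n$ vertices with $d\ge\alpha n$, and let $\{V_{ij}:i,j\in[k]\}$ be a $(\gamma,\beta)$-partition of $G$. Let $\cQ$ be a balanced spanning path system with $e(\cQ)\le\beta n$. Then $\cQ$ extends to a $1$-factor of $G$ whose cycles can be listed, possibly with repetition, as $C_1,\dots,C_k$, where $A_i\cup B_i\subseteq V(C_i)$. Moreover, $|C_i|\ge|A_i|\ge d/2$ for all $i$.
\end{lemma}

\begin{proof}
The sets $A_i$ and $B_i$ arise from $V_{i*}$ and $V_{*i}$ by deleting the tails and the heads, respectively, of the edges of $\cQ$. So $|A_i|\ge d/2$ by~\ref{P1}, and $(A_i,B_i)$ is $\beta$-robust by~\ref{P4}. For each $i$, let $M_i$ be any set of ordered pairs that matches $A_i$ bijectively to $B_i$. These pairs need not be edges of $G$, and may be loops. Then $\cQ\cup M_1\cup\dots\cup M_k$ is a union of disjoint cycles covering $V(G)$.

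Now treat $i=1,\dots,k$ in turn. Deleting $M_i$ breaks the cycles that use it into $|A_i|$ paths from $B_i$ to $A_i$. Form a digraph whose vertices are these paths, with an edge from $P$ to $P'$ whenever $G$ has an edge from the end of $P$ to the start of $P'$. This digraph is $\beta$-robust, so it has a Hamilton cycle by Theorem~\ref{thm:Ham}. Replace $M_i$ by the corresponding edges of $G$. The cycles that used $M_i$ become a single cycle on the same vertices, and the other cycles are unchanged. In particular, vertices that were on a common cycle remain so.

In the end we have a $1$-factor of $G$ in which each $A_i\cup B_i$ lies on one cycle $C_i$. Every cycle contains the end of a path of $\cQ$, so it is one of the $C_i$.
\end{proof}

\begin{proposition}\label{prop:count}
If $\cQ$ is non-trivial, then the $1$-factor in Lemma~\ref{lem:cycles} has at most $n/(qd+1)$ cycles.
\end{proposition}

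\begin{proof}
Call an edge of $G$ \emph{typical} if it is internal and shares no vertex with an edge of $\cQ$. At most $\gamma n^2+4\beta nd\le5\beta n^2$ edges are not typical. A typical edge goes from $A_h$ to $B_h$ for some $h$, so both its vertices lie on $C_h$. Hence each cycle $C$ of the $1$-factor spans at least $d|C|-5\beta n^2$ typical edges. Let $N(C)$ be the number of pairs $(x,y)\in V(C)^2$ such that neither $xy$ nor $yx$ is a typical edge. Then $q(d|C|-5\beta n^2)\le|C|^2-N(C)$. Dividing by $|C|$, which lies between $\alpha n/2$ and $n$, we obtain
\begin{equation}\label{eq:length}
|C|\ge qd-20\beta n/\alpha+N(C)/n.
\end{equation}

As $\cQ$ is non-trivial, some cycle $C$ equals both $C_i$ and $C_j$ with $i\ne j$. Put $X=V(C)\cap V_{i*}$, $X'=V(C)\setminus X$ and $Y=V(C)\cap V_{*i}$. An internal edge within $V(C)$ has its tail in $X$ if and only if it has its head in $Y$. So no typical edge lies inside $X\setminus Y$, inside $X'\cap Y$, or between $X\cap Y$ and $X'\setminus Y$. Since $X\supseteq A_i$ and $X'\supseteq A_j$, we have $|X|,|X'|\ge d/2$. Hence one of $X\setminus Y$ and $X'\cap Y$ has size at least $d/4$, or else both $X\cap Y$ and $X'\setminus Y$ do. In either case $N(C)\ge d^2/16$.

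Summing~\eqref{eq:length} over the $r\le2/\alpha$ distinct cycles gives
\[
n\ge rqd-40\beta n/\alpha^2+\alpha^2n/16\ge r(qd+1).\qedhere
\]
\end{proof}

\section{Balanced path systems}\label{sec:balanced}

Here is the key lemma, which we prove in Section~\ref{sec:pfpaths}.

\begin{lemma}\label{lem:paths}
Let $1/n\ll\gamma\ll\beta\ll\alpha$. Let $G$ be a $d$-regular digraph on $n$ vertices with $d\ge\alpha n$, and let $\{V_{ij}:i,j\in[k]\}$ be a $(\gamma,\beta)$-partition of $G$. Then there is a set $W$ of at most $n^{1/3}$ vertices with the following property. Every path $P$ in $G-W$ with at most one edge is one of the paths of some balanced spanning path system $\cQ$ in $G$ with $e(\cQ)\le\beta n$.
\end{lemma}

The following count deals with the case in which no choice of $P$ forces $\cQ$ to be non-trivial.

\begin{proposition}\label{prop:separator}
Let $G$ be a $d$-regular digraph on $n$ vertices, and let $W,U_1,\dots,U_k$ partition $V(G)$. Suppose that $d>4|W|(|W|+1)$, that $|U_i|\ge d/2$ for all $i$, and that no edge joins two different sets $U_i$. Then $n\ge k(qd+1)$.
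\end{proposition}

\begin{proof}
Put $w=|W|$ and $t_i=\max\{qd+1-|U_i|,0\}$. The set $U_i$ spans at most $|U_i|(|U_i|-1)/q$ edges, so it sends at least $|U_i|t_i/q$ edges to $W$. As $W$ receives at most $dw$ edges, we have $\sum_i|U_i|t_i\le qdw$. Since $|U_i|\ge d/2$, this gives $t_i\le4w$, and so $|U_i|\ge qd-4w$ for all $i$. Using the same inequality again,
\[
\sum_it_i\le\frac{qdw}{qd-4w}<w+1.
\]
The sum is an integer, so it is at most $w$. Hence $n=w+\sum_i|U_i|\ge w+k(qd+1)-\sum_it_i\ge k(qd+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\alpha\le1$. Fix constants $1/n_0\ll\gamma_1\ll\dots\ll\gamma_{K+1}\ll\alpha$, where $K=\lfloor2/\alpha\rfloor$. By Lemma~\ref{lem:partition}, $G$ has a $(\gamma,\beta)$-partition $\{V_{ij}:i,j\in[k]\}$ with $1/n\ll\gamma\ll\beta\ll\alpha$. Let $W$ be given by Lemma~\ref{lem:paths}.

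Suppose first that, for some $i\ne j$, the digraph $G-W$ contains a vertex of $V_{ij}$ or an edge from $V_{jj}$ to $V_{ii}$. This vertex or edge is a path $P$ that starts in $V_{*j}$ and ends in $V_{i*}$. So the path system that Lemma~\ref{lem:paths} provides for $P$ is non-trivial, and we are done by Lemma~\ref{lem:cycles} and Proposition~\ref{prop:count}.

Otherwise the sets $U_i=V_{ii}\setminus W=V_{i*}\setminus W$ partition $V(G)\setminus W$, and no edge joins two of them. By~\ref{P1}, each has size at least $d/2$. Proposition~\ref{prop:separator} gives $k\le n/(qd+1)$. Apply Lemma~\ref{lem:paths} to any single vertex outside $W$. Then Lemma~\ref{lem:cycles} gives a $1$-factor with at most $k$ cycles, each of length at least $d/2$.
\end{proof}

\section{Proof of Lemma~\ref{lem:paths}}\label{sec:pfpaths}

We first explain the idea. A balanced path system is essentially a perfect matching of tails to heads in which all internal pairs may be used freely and the crossing pairs form no cycle. Since internal pairs are free, Hall's condition has to be checked only on $2^k$ cuts. We choose enough edges across each cut greedily, and create no cycle while doing so. A large cut gets edges to spare, so it is not harmed by the removal of $P$. The edges chosen for the small cuts are few, and their vertices go into $W$.

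\begin{proof}[Proof of Lemma~\ref{lem:paths}]
For $I\subseteq[k]$, put $\bar I=[k]\setminus I$, $V_{I*}=\bigcup_{i\in I}V_{i*}$ and $V_{*I}=\bigcup_{i\in I}V_{*i}$. Let $E_I$ be the set of edges from $V_{I*}$ to $V_{*\bar I}$, and put $e_I=|E_I|$. These edges are crossing, so $e_I\le\gamma n^2\le\gamma d^2/\alpha^2$. Counting the edges with tail in $V_{I*}$ and those with head in $V_{*I}$ gives
\begin{equation}\label{eq:cut}
e_I-e_{\bar I}=d\,(|V_{I*}|-|V_{*I}|).
\end{equation}
Call $I$ \emph{poor} if $e_I<1/\gamma$. For every other $I$, put
\[
m_I=\lceil(1+1/k)e_I/d\rceil\le2e_I/d+1.
\]

\noindent\textbf{Step 1: Choosing edges across each cut.}

\begin{claim}
There are path systems $\cQ_I\subseteq E_I$ with $e(\cQ_I)=m_I$, one for each $I$ that is not poor, whose union contains no cycle.
\end{claim}

\begin{proofclaim}
If $k=1$ then every $I$ is poor, so assume that $k\ge2$. Treat the sets $I$ in non-decreasing order of $e_I$. When we reach $I$, let $T$ be the union of the systems chosen so far. Let $\cQ\subseteq E_I$ be a path system with as many edges as possible such that $T\cup\cQ$ has no cycle. It suffices to show that $e(\cQ)\ge m_I$, so suppose not.

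Let $U$ be the set of vertices on edges of $T\cup\cQ$. Our ordering gives $|U|\le2^{k+1}m_I$, so
\[
|U|^2\le4^{k+1}(8e_I^2/d^2+2)\le4^{k+1}(8\gamma/\alpha^2+2\gamma)\,e_I<e_I/k^2.
\]
Call an edge of $E_I$ \emph{outer} if it has a vertex outside $U$. Adding an outer edge to $T\cup\cQ$ creates no cycle. So, by maximality, every outer edge has the same tail or the same head as some edge of $\cQ$.

Fix $xy\in\cQ$. If $xy'$ and $x'y$ are outer edges, then $x',y'\notin U$. We must then have $x'=y'$, as otherwise we could replace $xy$ in $\cQ$ by these two edges. Thus there is no outer edge with tail $x$, or none with head $y$, or exactly one of each kind. By~\ref{P3}, in every case at most $(1-1/k)d$ outer edges have tail $x$ or head $y$. Therefore
\[
e_I\le|U|^2+(m_I-1)(1-1/k)d<e_I/k^2+(1-1/k^2)e_I=e_I,
\]
a contradiction.
\end{proofclaim}

From now on, let $T$ be the union of all the $\cQ_I$. It has at most $2^k(2\gamma n/\alpha+1)\le\beta n-1$ edges.

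\medskip\noindent\textbf{Step 2: Defining $W$.}
Let $W$ consist of the vertices on edges of $E_I$, for all poor $I$, and the vertices on edges of $\cQ_I$, for all other $I$ with $e_I\le4kd$. In the latter case $m_I\le8k+1\le1/\gamma$, so $|W|\le2^{k+1}/\gamma\le n^{1/3}$.

Let $P$ be a path in $G-W$ with at most one edge. Obtain $T'$ from $T$ by deleting all edges that meet $P$, and put $\cQ_I'=\cQ_I\cap T'$. Then
\begin{equation}\label{eq:spare}
e(\cQ_I')\ge e_I/d\qquad\text{whenever $I$ is not poor.}
\end{equation}
Indeed, if $e_I\le4kd$ then $\cQ_I$ loses no edge. Otherwise it loses at most four, while $m_I\ge e_I/d+4$.

If $P$ is an edge $uv$, put $A=V(G)\setminus\{u\}$ and $B=V(G)\setminus\{v\}$. If $P$ is a vertex, put $A=B=V(G)$. Let $b_I=|A\cap V_{I*}|-|B\cap V_{*I}|$.

\begin{claim}\label{clm:enough}
If $b_I\ge1$, then $I$ is not poor and $e(\cQ_I')\ge b_I$.
\end{claim}

\begin{proofclaim}
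If $P$ is not an edge of $E_{\bar I}$, then $b_I\le|V_{I*}|-|V_{*I}|$, so $e_I\ge db_I$ by~\eqref{eq:cut}. If $P$ is an edge of $E_{\bar I}$, then $b_I=|V_{I*}|-|V_{*I}|+1$, and $\bar I$ is not poor because $P$ avoids $W$. Using~\eqref{eq:cut} again, we see that in both cases
\[
e_I\ge d(b_I-1)+1/\gamma.
\]
So $I$ is not poor, and $e(\cQ_I')>b_I-1$ by~\eqref{eq:spare}.
\end{proofclaim}

\noindent\textbf{Step 3: Applying Hall's theorem.}
Let $\Gamma$ be the bipartite graph on disjoint copies of $A$ and $B$ in which $x\in A$ is joined to $y\in B$ if the pair $xy$ is internal or belongs to $T'$. We check that $|N_\Gamma(S)|\ge|S|$ for all $S\subseteq A$.

Let $I$ be the set of those $i$ for which $S$ meets $V_{i*}$. Then $S\subseteq A\cap V_{I*}$ and $N_\Gamma(S)\supseteq B\cap V_{*I}$, which suffices if $b_I\le0$. Otherwise $\cQ_I'$ has at least $b_I$ edges by Claim~\ref{clm:enough}. They have distinct tails in $A\cap V_{I*}$ and distinct heads in $B\setminus V_{*I}$. At most $|A\cap V_{I*}|-|S|$ of the tails lie outside $S$, so
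\[
|N_\Gamma(S)|\ge|B\cap V_{*I}|+b_I-(|A\cap V_{I*}|-|S|)=|S|.
\]
As $|A|=|B|$, Hall's theorem~\cite{Hall} gives a perfect matching $M$ of $\Gamma$.

Let $\cQ$ be the spanning subdigraph of $G$ formed by the crossing pairs of $M$ and the edge of $P$, if there is one. Its in- and outdegrees are at most one. Its edges lie in $T'\cup P$, which has no cycle and in which no edge of $T'$ meets $P$. So $\cQ$ is a spanning path system with at most $\beta n$ edges, and $P$ is one of its paths. Finally, the internal pairs of $M$ match the ends of paths in $V_{i*}$ bijectively to the starts of paths in $V_{*i}$, for each $i$. Hence $\cQ$ is balanced.
\end{proof}

\section{Proof of Theorem~\ref{thm:Ham}}\label{sec:pfHam}

We start from a permutation of the vertices whose cycles are all long, but which may use non-edges. One kind of switching removes the non-edges, and another merges the cycles. Both are found with the following standard count of walks.

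\begin{proposition}\label{prop:walks}
Let $1/m\ll c\ll1/L\ll\beta\le1$. Let $D$ be a digraph, with loops allowed, on a set $V$ of $m$ vertices. Suppose that $e_D(S,V\setminus S)\ge\beta|S||V\setminus S|$ for all $S\subseteq V$. Then for all $u,v\in V$ there is an $\ell\in\{0,\dots,L\}$ such that $D$ has at least $(cm)^\ell$ walks of length $\ell+1$ from $u$ to $v$.
\end{proposition}

\begin{proof}
All in- and outdegrees are at least $\beta(m-1)\ge\beta m/2$. Fix $u$, and let $S_j$ be the set of vertices $v$ for which the conclusion holds with some $\ell\le j$. Then $S_0\subseteq S_1\subseteq\cdots$ and $|S_0|\ge\beta m/2$. If $j<L$ and $v$ has at least $\beta^2m/4$ inneighbours in $S_j$, then at least $\beta^2m/(4L)\ge cm$ of them have the same $\ell\le j$, so $v\in S_{j+1}$.

By the hypothesis, at least a $\beta/2$ proportion of the vertices outside $S_j$ have at least $\beta|S_j|/2\ge\beta^2m/4$ inneighbours in $S_j$. Hence $|V\setminus S_{L-1}|\le(1-\beta/2)^{L-1}m\le\beta m/4$. So every vertex has at least $\beta m/4$ inneighbours in $S_{L-1}$, and $S_L=V$.
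\end{proof}

We also need the box theorem. It follows by induction on $\ell$, since by convexity some two elements of $J_1$ have at least $\varepsilon^2t^{\ell-1}/2$ common extensions to members of the given subset.

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{thm:box}
Let $1/t\ll\varepsilon,1/\ell$, and let $J_1,\dots,J_\ell$ be sets of size $t$. Every subset of $J_1\times\dots\times J_\ell$ with at least $\varepsilon t^\ell$ elements contains a product $\{x_1,y_1\}\times\dots\times\{x_\ell,y_\ell\}$ with $x_j\ne y_j$ for all $j$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Ham}]
Let $R$ be the given digraph and $V=V(R)$. Choose $1/m\ll1/t\ll c\ll1/L\ll\beta$, and put $\varepsilon=\beta c^L/(2L+2)$. Call a permutation of $V$ \emph{long} if all its cycles have length at least $t$; a cyclic permutation is long. Choose a long permutation $\pi$ with as few vertices $v$ satisfying $v\pi(v)\notin E(R)$ as possible and, subject to this, with as few cycles as possible.

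Define a digraph $D$ on $V$ by letting $uv\in E(D)$ if $u\pi(v)\in E(R)$. Then $e_D(S,V\setminus S)=e_R(S,\pi(V\setminus S))\ge\beta|S||V\setminus S|$ for all $S$, so Proposition~\ref{prop:walks} applies to $D$. Put $J(v)=\{v,\pi(v),\dots,\pi^{t-1}(v)\}$. Each $J(v)$ has size $t$ and meets $J(w)$ for fewer than $2t$ vertices $w$. Call a tuple $(v_1,\dots,v_\ell)$ \emph{closed} if $v_jv_{j+1}\in E(D)$ for all $j$, with indices modulo $\ell$. Call it \emph{spread} if the sets $J(v_j)$ are pairwise disjoint. Proposition~\ref{prop:walks} and a union bound give, respectively, the following two facts.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{fa} If $v_1v_2\in E(D)$, then for some $\ell\in\{2,\dots,L+2\}$ at least a $c^L$ proportion of the $\ell$-tuples beginning with $v_1,v_2$ are closed.
\item\label{fb} If $J(v_1)\cap J(v_2)=\emptyset$ and $\ell\le L+2$, then at most a $2t\ell^2/m\le\varepsilon$ proportion of the $\ell$-tuples beginning with $v_1,v_2$ are not spread.
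\end{enumerate}

\medskip\noindent\textbf{Step 1: $\pi$ uses only edges of $R$.}
Suppose that $v_1\pi(v_1)\notin E(R)$. Choose an outneighbour $v_2$ of $v_1$ in $D$ with $J(v_1)\cap J(v_2)=\emptyset$. By~\ref{fa} and~\ref{fb}, there is a closed spread tuple $(v_1,\dots,v_\ell)$. Obtain a permutation $\pi'$ from $\pi$ by setting $\pi'(v_j)=\pi(v_{j+1})$ for all $j$. The new pairs are edges of $R$, so $\pi'$ uses fewer non-edges than $\pi$.

A cycle of $\pi'$ that contains no $v_j$ is a cycle of $\pi$. A cycle that contains $v_j$ continues through the $t$ distinct vertices $\pi(v_{j+1}),\dots,\pi^t(v_{j+1})$, because the first $t-1$ of them are not in the tuple. So $\pi'$ is long, contrary to the choice of $\pi$.

\medskip\noindent\textbf{Step 2: $\pi$ has only one cycle.}
Suppose that $S\ne V$ is the vertex set of a cycle of $\pi$. At least a $\beta$ proportion of the pairs in $S\times(V\setminus S)$ are edges of $D$. So, by~\ref{fa}, there is an $\ell\in\{2,\dots,L+2\}$ such that at least a $2\varepsilon$ proportion of the tuples in
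\[
\Omega=S\times(V\setminus S)\times V^{\ell-2}
\]
are closed. By~\ref{fb}, at most an $\varepsilon$ proportion of them are not spread.

For $w\in\Omega$, consider the box $J(w_1)\times\dots\times J(w_\ell)\subseteq\Omega$. Every tuple of $\Omega$ lies in the box of exactly $t^\ell$ tuples $w$, so on average a box contains at least $2\varepsilon t^\ell$ closed tuples. Hence some spread $w$ has at least $\varepsilon t^\ell$ closed tuples in its box. By Theorem~\ref{thm:box}, there are distinct $x_j,y_j\in J(w_j)$ such that all tuples in $\{x_1,y_1\}\times\dots\times\{x_\ell,y_\ell\}$ are closed. Name them so that $x_j$ comes before $y_j$ in $J(w_j)$, and call these $2\ell$ vertices \emph{marked}. For each $j$, all four pairs from $\{x_j,y_j\}$ to $\{\pi(x_{j+1}),\pi(y_{j+1})\}$ are edges of $R$.

Consider the permutations that agree with $\pi$ on the unmarked vertices and map $\{x_j,y_j\}$ onto $\{\pi(x_{j+1}),\pi(y_{j+1})\}$ for every $j$. They all use only edges of $R$. Let $\pi'$ be one with the fewest cycles. Then $x_j$ and $y_j$ lie on the same cycle of $\pi'$, since otherwise exchanging their images would merge two cycles. The path of $\pi$ from $\pi(x_{j+1})$ to $y_{j+1}$ has no marked vertex except its last. So it is also a path of $\pi'$, where it is entered from $x_j$ or $y_j$. It follows that all marked vertices lie on one cycle of $\pi'$.

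If a cycle of $\pi$ contains a marked vertex, then each of its vertices leads along $\pi$, and hence along $\pi'$, to a marked vertex. So $\pi'$ merges all such cycles into one and keeps the others. At least two cycles are merged, since $x_1\in S$ and $x_2\notin S$. Thus $\pi'$ is long and has fewer cycles than $\pi$, a contradiction.

By Steps 1 and 2, $\pi$ is a Hamilton cycle of $R$.
\end{proof}

\section{Conclusion}

\subsection{Robust outexpanders}

Theorem~\ref{thm:Ham} recovers the theorem of~\cite{KOT} in its usual form. Let $R$ be a digraph on $m$ vertices with all in- and outdegrees at least $\eta m$, and let $0<\nu\le\tau\le\eta/2$. Suppose that $R$ is a robust $(\nu,\tau)$-outexpander: whenever $\tau m\le|X|\le(1-\tau)m$, at least $|X|+\nu m$ vertices have at least $\nu m$ inneighbours in $X$. Let $|X|+|Y|=m$. If one of $X$ and $Y$ has size at most $\tau m$, then the degree condition gives $e_R(X,Y)\ge\nu|X||Y|$. Otherwise expansion gives $e_R(X,Y)\ge\nu^2m^2$. So $R$ is $\nu^2$-robust, and it is Hamiltonian once $m$ is large.

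\subsection{Smaller degrees}

We used the density of $G$ to bound $k$ and to apply the box theorem. The method therefore says nothing about small $d$, and in particular it does not decide Conjecture~\ref{conj:Jackson} in that range. It would be interesting to know whether Theorem~\ref{thm:main} holds for $d\ge n^{1-\varepsilon}$ with some fixed $\varepsilon>0$.

\begin{thebibliography}{99}
\small

\bibitem{CKKO} D.~Christofides, P.~Keevash, D.~K\"uhn and D.~Osthus, A semiexact degree condition for Hamilton cycles in digraphs, \emph{SIAM J. Discrete Math.} 24 (2010), 709--756.

\bibitem{DeB} L.~DeBiasio, Inheritance of expansion and oriented Hamilton cycles in robust expanders: a regularity-free proof, arXiv:2610.09072 (2026).

\bibitem{Dirac} G.~A.~Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{Erdos} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

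\bibitem{GH} A.~Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, \emph{C. R. Acad. Sci. Paris} 251 (1960), 495--497.

\bibitem{GL} V.~Gruslys and S.~Letzter, Cycle partitions of regular graphs, \emph{Combin. Probab. Comput.} 30 (2021), 526--549.

\bibitem{HT} R.~H\"aggkvist and A.~Thomason, Oriented Hamilton cycles in oriented graphs, in \emph{Combinatorics, Geometry and Probability}, Cambridge University Press, 1997, 339--353.

\bibitem{Hall} P.~Hall, On representatives of subsets, \emph{J. London Math. Soc.} 10 (1935), 26--30.

\bibitem{Jackson} B.~Jackson, Long paths and cycles in oriented graphs, \emph{J. Graph Theory} 5 (1981), 145--157.

\bibitem{KKO} P.~Keevash, D.~K\"uhn and D.~Osthus, An exact minimum degree condition for Hamilton cycles in oriented graphs, \emph{J. London Math. Soc.} 79 (2009), 144--166.

\bibitem{KLOS} D.~K\"uhn, A.~Lo, D.~Osthus and K.~Staden, The robust component structure of dense regular graphs and applications, \emph{Proc. London Math. Soc.} 110 (2015), 19--56.

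\bibitem{KOT} D.~K\"uhn, D.~Osthus and A.~Treglown, Hamiltonian degree sequences in digraphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 367--380.

\bibitem{LP} A.~Lo and V.~Patel, Hamilton cycles in sparse robustly expanding digraphs, \emph{Electron. J. Combin.} 25 (2018), P3.44.

\bibitem{LPY1} A.~Lo, V.~Patel and M.~A.~Y{\i}ld{\i}z, Hamilton cycles in dense regular digraphs and oriented graphs, \emph{J. Combin. Theory Ser. B} 164 (2024), 119--160.

\bibitem{LPY} A.~Lo, V.~Patel and M.~A.~Y{\i}ld{\i}z, Cycle partitions in dense regular digraphs and oriented graphs, \emph{Forum Math. Sigma} 13 (2025), e79; arXiv:2309.11677.

\bibitem{MM} C.~Magnant and D.~M.~Martin, A note on the path cover number of regular graphs, \emph{Australas. J. Combin.} 43 (2009), 211--217.

\end{thebibliography}

\end{document}
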